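\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}{\par\noindent{\em Proof: }}{\hfill$\blacksquare$\par\smallskip}

\title{\Large\bf The scaling exponent of polar codes for $q$-ary channels, $q=2^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Park and Barg showed that Ar\i kan's kernel with addition modulo $q=2^r$ polarizes every channel to $r+1$ extremal configurations. We determine the speed of this convergence. The worst-case scaling exponent equals $\frac{8\ln2}{\pi^2}r^2+O(r)$, and the same formula holds for each channel in a family that includes finely quantized $q$-PSK at every signal-to-noise ratio. More generally, for every Abelian group of order $2^r$ whose largest cyclic subgroup has order $2^s$, the scaling exponent is $\frac{8\ln2}{\pi^2}s^2+O(s)$. The implied constant is absolute, so it does not depend on the rank of the group.
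\end{abstract}

\section{Introduction}
Ar\i kan's polar transform \cite{ari09} turns $N=2^n$ copies of a binary-input channel into $N$ virtual channels, almost all of which are nearly perfect or nearly useless. The same is true for alphabets of prime size \cite{sta}. For addition modulo $q=2^r$, Park and Barg \cite{pb} proved that the virtual channels converge to $r+1$ extremal configurations, in each of which the receiver learns the input modulo a power of two and nothing else. Multilevel polarization was also found by Abbe and Telatar \cite{at} for the group $\F_2^r$ and by Sahebi and Pradhan \cite{sp} for Abelian groups. Nasser and Telatar \cite{nt} extended it to quasigroups.

These theorems do not say how many virtual channels are still unpolarized at a given length. If their fraction decays as $N^{-1/\mu}$, then a gap $\eps$ to the symmetric capacity calls for length about $\eps^{-\mu}$, and $\mu$ is called the scaling exponent. It is finite for binary inputs \cite{hau,gx,mhu}. Guruswami and Velingker \cite{gv} proved finiteness for prime $q$, with a very large bound depending on $q$; see also \cite{gb,bgnrs}. For composite $q$ they use a different code, built from one polar code for each prime factor. On the circle, which can be viewed as the limit $q\to\infty$, Sriramu et al.\ \cite{sgkw} recently showed that the worst-case decay is only polynomial in $\log N$. We know of no published estimate of the scaling exponent of the codes of \cite{pb}.

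In this paper we find this exponent up to a factor $1+O(1/r)$. The result covers every Abelian group structure on an alphabet of size $2^r$. If the group has exponent $2^s$, the worst-case scaling exponent $\mu$ satisfies
\[
\frac{8\ln2}{\pi^2}s^2-O(s)\le\mu\le\frac{8\ln2}{\pi^2}s^2+O(\log 2s).
\]
The constant has a simple explanation. A polarization step changes the entropy of Gaussian noise by $\pm\frac12$ bit. A random walk with these steps stays in $[0,s]$ for $n$ steps with probability about $\cos^n(\pi/2s)$. We have to show that no channel is slower than this, and that some channels keep behaving in this way for arbitrarily large $n$.

The half-bit gain is known for torsion-free groups and for groups of prime order \cite{tao,wang}. In a $2$-group it fails near subgroups. We replace it with an inequality that gives half a bit per generator of the group (Lemma~\ref{l:rot}). Its proof combines a rotation argument, used for symmetric real random variables in \cite{hj}, with reduction modulo~$2$, whose relevance to entropy growth was shown in \cite{gmt}. The channels for which this inequality is weak are handled by the entropic Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{ggmt}. That theorem was applied earlier to Reed--Muller codes in \cite{assv}. The approximate invariance of discrete Gaussians under summing and conditioning is also noted in \cite{ggmt}. We use the eigenfunction method of \cite{hau,mhu} and the division into rough and fine polarization of \cite{gx}.

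For the lower bound we follow a variance and a discrete substitute for Fisher information. The latter is modeled on Stam's inequality \cite{stam} and on channel duality \cite{renes}. These two parameters accumulate errors, and we show that a bounded number of steps removes the errors. One step here is a discrete analogue of a bound in \cite{bcg}.

The next section states and proves the main theorem and derives its consequence for codes. Examples follow in Sect.~\ref{s:ex}, and three technical lemmas are proved in the Appendix.

\section{Speed of polarization for $q$-ary channels}
Let $G$ be an Abelian group of order $q=2^r$ and exponent $2^s$. The setting of \cite{pb} is $G=\Z_q$, where $s=r$. A {\em source} on $G$ is a pair $W=(X;Y)$ of finitely valued random variables with input $X\in G$ and output $Y$. We write $P(x,y)$ for its distribution and put $H(W)=H(X|Y)$, in bits. A discrete memoryless channel (DMC) is identified with a source with uniform input. Its symmetric capacity is $I(W)=r-H(W)$.

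The kernel $(x_1,x_2)=(u_1+u_2,u_2)$ turns two independent copies of $W$ into
\begin{align*}
W^-&=(X_1-X_2;\,Y_1,Y_2),\\
W^+&=(X_2;\,X_1-X_2,Y_1,Y_2).
\end{align*}
By the chain rule, $H(W^\pm)=H(W)\mp d(W)$ for some $d(W)\ge0$. Iterating along a word $w\in\{+,-\}^n$ gives $W^w$. We write $W^{+[L]}$ and $W^{-[L]}$ for $L$ steps of one kind. Let $W_n=W^{B_1\dots B_n}$, where the $B_i$ are independent fair signs, and let $N=2^n$.

\subsection{Notation}
Nothing below changes if we relabel the output or subtract a function of the output from the input. For a subgroup $K\le G$ put
\[
W/K=(X+K;\,Y),\qquad W|K=(X;\,X+K,Y).
\]
The first is a source on $G/K$. The second is regarded as a source on $K$, after subtracting a coset representative. Define
\begin{gather*}
a_K(W)=H(W/K),\quad b_K(W)=\log|K|-H(W|K),\\
\Delta(W)=\min_{K\le G}\big(a_K(W)+b_K(W)\big).
\end{gather*}
As $K$ grows, $a_K$ decreases and $b_K$ increases. Moreover, $0\le\Delta\le r$ and
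\begin{equation}\label{e:ab}
H(W)=\log|K|+a_K(W)-b_K(W).
\end{equation}
We have $\Delta(W)=0$ exactly when the output reveals a coset of some fixed subgroup and nothing more. Thus $\Delta$ measures the distance from the extremal configurations.

The {\em scaling exponent} $\mu(W)$ is the infimum of all $\mu>0$ with $E\Delta(W_n)=O(N^{-1/\mu})$. We let $\mu(G)$ be its supremum over all DMCs on $G$.

For $g\in G$ we use the Bhattacharyya parameter and the Chernoff information
\begin{align*}
Z_g(W)&=\sum_{x,y}\sqrt{P(x,y)P(x+g,y)},\\
D_g(W)&=-\log\inf_{0<t<1}\sum_{x,y}P(x,y)^tP(x+g,y)^{1-t}.
\end{align*}
Note that $D_g=D_{-g}$ and $Z_g(W^+)=Z_g(W)^2$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line, unless a dependence is indicated.

\subsection{Channel polarization}
Put $c_*=8\ln2/\pi^2=0.5618\ldots$

\begin{theorem}\label{t:main}{\sl There is an absolute constant $C_0$ such that the following holds for every $G$, with
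\[
\mu_+=c_*s^2+C_0\log(2s),\qquad \mu_-=c_*s^2-C_0s .
\]

(a) For every $A>0$, every DMC $W$ and all $n$,
\[
P\big(\Delta(W_n)>N^{-A}\big)\le C(G,A)\,N^{-1/\mu_+}.
\]

(b) Suppose that $\mu_-\ge2$. There is a DMC $W$ on $G$ with
\begin{equation}\label{e:low}
E\Delta(W_n)\ge c(W)\,N^{-1/\mu_-}\quad\text{for all }n .
\end{equation}
If $G=\Z_q$, then \eqref{e:low} holds for every DMC such that, for some odd $g$,
\begin{equation}\label{e:star}
D_g(W)<D_{g'}(W)\quad\text{for all }g'\notin\{0,g,-g\}.
\end{equation}

In particular, $\mu(G)=c_*s^2+O(s)$.}
\end{theorem}

Let us compare this with \cite[Thm.~1]{pb}. Suppose that $a_K+b_K\le\delta$. The coset $X+K$ can then be guessed with error probability at most $\delta$, so Cauchy--Schwarz gives $Z_g\le2\sqrt\delta$ for $g\notin K$. Pinsker's inequality gives $Z_g\ge1-2\sqrt\delta$ for $g\in K$. The $r+1$ subgroups of $\Z_q$ therefore correspond to the $r+1$ configurations of \cite{pb}. Part (a) implies the almost sure convergence proved there and supplies a rate. Part (b) shows that the exponent in this rate is asymptotically optimal.

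We need the following general facts.

\begin{lemma}\label{l:basic}{\sl Let $|w|=n$ and $S\le K\le K'\le G$.

(a) We have $a_{K'}(W^w)\le a_{K'/K}((W/K)^w)$ and $b_S(W^w)\le b_S((W|K)^w)$.

(b) The processes $a_K(W_n)$, $b_K(W_n)$ and $\Delta(W_n)$ are supermartingales.

(c) We have
\begin{align*}
\Delta(W^w)&\le\Delta((W/K)^w)+2^nb_K(W),\\
\Delta(W^w)&\le\Delta((W|K)^w)+2^na_K(W).
\end{align*}}
\end{lemma}
\begin{pf}
Write $W^w=(U_i;U_1^{i-1},Y_1^N)$, where $U_1^N$ is the polar transform of $X_1^N$. We obtain $(W/K)^w$ from $W^w/K$ by reducing $U_1^{i-1}$ modulo $K$, which discards output information. We obtain $(W|K)^w$ from $W^w|K$ by revealing all the cosets $X_l+K$. This gives (a). Taking $S=K=K'$ and averaging over $w$ gives (b).

The numbers $\log|K|+H((W/K)^w)-H(W^w)$ are nonnegative by (a) and \eqref{e:ab}. Their average over $w$ is $b_K(W)$, so each is at most $2^nb_K(W)$. The first inequality in (c) now follows from (a) and the identity $a_{K'}+b_{K'}=2a_{K'}+\log|K'|-H$. Likewise, the numbers $H(W^w)-H((W|K)^w)$ are nonnegative with average $a_K(W)$. The second inequality follows from (a) and $a_S+b_S=2b_S+H-\log|S|$.
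\end{pf}

\subsection{Transmission with polar codes}
A code is specified by subgroups $K_1,\dots,K_N$. The data determine the cosets $U_i+K_i$. The position of $U_i$ within its coset, relative to a fixed transversal, is frozen to a random value known to both parties. The rate is $R=N^{-1}\sum_i\log|G/K_i|$. The successive cancellation decoder estimates each coset from the $i$th virtual channel $W_N^{(i)}$ and then recovers $U_i$. Its block error probability is at most $\sum_ip_i$, where $p_i$ is the MAP error probability of $W_N^{(i)}/K_i$.

\begin{theorem}{\sl (a) For every DMC and every $A>0$ there are codes with $\sum_ip_i\le N^{-A}$ and $I(W)-R=O(N^{-1/\mu_+})$.

(b) For the channels of Theorem~\ref{t:main}(b) and all large $N$, every code with $\sum_ip_i\le1$ has $I(W)-R\ge c(W)N^{-1/\mu_-}$.}
\end{theorem}
\begin{pf}
Let $a_i=a_{K_i}(W_N^{(i)})$ and $b_i=b_{K_i}(W_N^{(i)})$. By \eqref{e:ab}, $I(W)-R=N^{-1}\sum_i(b_i-a_i)$.

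For (a), take the subgroup that attains $\Delta(W_N^{(i)})$ if this quantity is at most $N^{-A-1}$, and take $K_i=G$ otherwise. Then use $p_i\le a_i$ and Theorem~\ref{t:main}(a).

For (b), Fano's inequality and concavity give $N^{-1}\sum_i a_i=O(n/N)$. Hence $I(W)-R\ge E\Delta(W_n)-O(n/N)$.
\end{pf}

\subsection{Proof of Theorem \ref{t:main}(a)}
The argument uses only that $2^sG=0$, so it applies with the same $s$ to all subgroups and quotients of $G$. Increasing $s$ and $C_0$ if necessary, we assume that $s$ exceeds a suitable absolute constant.

Let $G[2]=\{x:2x=0\}$, and let $k$ be the rank of $G\ne0$. Then $|G[2]|=|G/2G|=2^k$ and $|G|\le2^{sk}$. Define $\phi(W)\in[0,1]$ by
\[
\phi(W)^2=\min\Big\{\min_{0\ne S\le G[2]}\frac{b_S(W)}{\log|S|},\
\min_{2G\le K<G}\frac{a_K(W)}{\log|G/K|}\Big\}.
\]
By Lemma~\ref{l:basic}(b), $\phi(W_n)$ is a supermartingale. We show that the entropy moves by almost $k/2$ or more when $\phi$ is close to $1$, and that $\phi$ contracts otherwise. Once $\phi$ is very small, we pass to a smaller group.

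\subsubsection{Half a bit per generator}
Call $W$ {\em reflective} if $(X,Y)$ has the same law as $(f(Y)-X,\sigma(Y))$ for some function $f$ and some permutation $\sigma$ of the outputs. Exchanging the two copies shows that $W^-$ is always reflective. Reflecting both copies shows that $W^+$ is reflective whenever $W$ is.

\begin{lemma}\label{l:rot}{\sl If $W$ is reflective, then
\[
2d(W)\ge H(W/2G)-H(W|G[2])\ge k\big(2\phi(W)^2-1\big).
\]}
\end{lemma}
\begin{pf}
Put $T=X_1+X_2$ and $U=X_1-X_2$, and condition everything on $Y_1,Y_2$. Reflecting the second copy gives $H(T)=H(U)$. Therefore
\[
2H(W^-)=H(T,U)+I(T;U).
\]
Since $T\equiv U$ modulo $2G$, we have
\[
I(T;U)\ge H(U+2G)\ge H(W/2G).
\]
The pair $(T,U)$ determines $2X_1$, and hence $X_1+G[2]$. Together with $X_1$ it also determines $X_2$. Thus
\[
H(T,U)\ge2H(W)-H(W|G[2]).
\]
This proves the first inequality. The second follows from $a_{2G}\ge k\phi^2$ and $b_{G[2]}\ge k\phi^2$.
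\end{pf}

\subsubsection{Contraction of $\phi$}
The entropic Ruzsa distance is $d[X;X']=H(X-X')-\frac12H(X)-\frac12H(X')$, computed for independent copies. It is symmetric and satisfies the triangle inequality \cite{tao}. By \cite[Thm.~1.8]{ggmt}, for every random variable $X$ on $\F_2^m$ there is a subgroup $S$ with
\begin{equation}\label{e:pfr}
d[X;U_S]\le\tfrac{11}2\,d[X;X],
\end{equation}
where $U_S$ is uniform on $S$. Put $\rho=1-2^{-17}$.

\begin{lemma}\label{l:pfr}{\sl Every source $V$ on $\F_2^m$ satisfies
\[
E\sqrt{\Delta(V_n)}\le\sqrt2\,\rho^n\sqrt{\Delta(V)}.
\]}
\end{lemma}
\begin{pf}
Let $X_y$ have the law of the input given the output $y$. Then $d:=d(V)=E_{y,y'}d[X_y;X_{y'}]$. Choose $y_0$ with $E_yd[X_y;X_{y_0}]\le d$. The triangle inequality gives $d[X_{y_0};X_{y_0}]\le2d$. By \eqref{e:pfr} there is an $S$ with $E_yd[X_y;U_S]\le12d$. The left side equals $(a_S+b_S)/2$, so $\Delta(V)\le24d$.

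Let $\Phi(V)=\min_S(\sqrt{a_S}+\sqrt{b_S})$, so that $\sqrt\Delta\le\Phi\le\sqrt{2\Delta}$. It suffices to prove $E\Phi(V_1)\le\rho\,\Phi(V)$. By Lemma~\ref{l:basic}(b) we may assume $\Phi>0$. Fix a minimizing $S$. Let $a,b$ be its parameters for $V$, and $a^\pm,b^\pm$ those for $V^\pm$. By \eqref{e:ab},
\[
(a^--a^+)+(b^+-b^-)=2d\ge\Phi^2/24 .
\]
Hence for one of $z=a$, $z=b$ we have $x:=|z^+-z^-|/2\ge\Phi^2/96$. Since $(z^++z^-)/2\le z\le\Phi^2$,
\begin{align*}
\tfrac12\big(\sqrt{z^+}+\sqrt{z^-}\big)&\le\tfrac12\big(\sqrt{z+x}+\sqrt{z-x}\big)\\
&\le\sqrt z-\frac{x^2}{8z^{3/2}}\le\sqrt z-2^{-17}\Phi .
\end{align*}
The square root of the other parameter does not increase on average.
\end{pf}

\begin{lemma}\label{l:block}{\sl For every source $W$ on $G$ and every $L$,
\[
E\phi(W_L)\le\phi(W)\big(\phi(W)+\sqrt2\,\rho^L\big).
\]}
\end{lemma}
\begin{pf}
Suppose first that $\phi=\phi(W)$ is attained at $S\le G[2]$. Put $V=W|S$ and $m=\log|S|$, so that $\Delta(V)\le m-H(V)=m\phi^2$. For $|w|=L$ let $x=H(V^w)/m$. We claim that
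\begin{equation}\label{e:claim}
\phi(W^w)\le1-x+\sqrt{\Delta(V^w)/m}.
\end{equation}
Let $S'\le S$ attain $\Delta(V^w)=a+b$. If $x=0$ or $S'=0$, the right side of \eqref{e:claim} is at least $1$. Otherwise Lemma~\ref{l:basic}(a), \eqref{e:ab} and $a\le xm$ give
\[
\phi(W^w)^2\le\frac b{\log|S'|}=\frac b{xm-a+b}\le\frac{a+b}{xm}.
\]
Take the convex combination of $\phi(W^w)\le1$ and the square root of this bound, with weights $1-x$ and $x$. This gives \eqref{e:claim}. Now average over $w$, using $E(1-x)=\phi^2$ and Lemma~\ref{l:pfr}.

If $\phi$ is attained at $K\ge2G$, put $V=W/K$, $m=\log|G/K|$ and $x=1-H(V^w)/m$. Again $\Delta(V)\le m\phi^2$ and $E(1-x)=\phi^2$. If $K'/K$ attains $\Delta(V^w)=a+b$, then $\log|G/K'|=xm-b+a$ and $b\le xm$. So the same argument applies with $a$ and $b$ exchanged, and with $K'=G$ as the degenerate case.
\end{pf}

\begin{proposition}\label{p:phi}{\sl There is a number $\lambda=e^{-\gamma}\in[0.9,1)$, depending only on $s$, such that
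\[
(\ln2)/\gamma\le c_*s^2+C\log s
\]
and $E\phi(W_n)\le C(s)\lambda^n$ for every source $W$ on $G$.}
\end{proposition}
\begin{pf}
Let $L=O(\log s)$ be the least integer with $\sqrt2\rho^L\le s^{-2}$, and put
\[
\theta=\frac\pi{s+2/s},\quad \eps=\frac{2L+1}{s^2},\quad\gamma=\frac{\theta^2}8(1-8\eps).
\]
For large $s$ this $\gamma$ has the stated size, and $\gamma<2/s^2$.

Assume first that $W$ is reflective, so that every $W_i$ is. Put $\eta_i=1-\phi(W_i)$ and $\Sigma=\sum_{i<n}\eta_i$. Consider
\[
F(W)=\sin\big(\theta\,(H(W)/k+1/s)\big).
\]
Since $0\le H/k\le s$, we have $\sin(\theta/s)\le F\le1$ and $0\le\theta d/k<\pi/2$. Lemma~\ref{l:rot} gives $(2d(W_i)/k)^2\ge1-8\eta_i$. Using $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$, we obtain
\begin{align*}
E\big(F(W_{i+1})\,|\,B_1^i\big)&=F(W_i)\cos\big(\theta d(W_i)/k\big)\\
&\le F(W_i)\,e^{-\theta^2(1-8\eta_i)/8}.
\end{align*}
Hence $E\big[F(W_n)e^{\theta^2(n-8\Sigma)/8}\big]\le1$, and so
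\begin{equation}\label{e:small}
P(\Sigma\le\eps n)\le e^{-\gamma n}/\sin(\theta/s).
\end{equation}

On the other hand, Lemma~\ref{l:block} gives
\[
E\big(\phi(W_{i+L})\,|\,B_1^i\big)\le\phi(W_i)\exp(s^{-2}-\eta_i).
\]
For $0\le l<L$ let $\Sigma_l$ be the sum of the $\eta_i$ over $i\le n-L$ with $i\equiv l \pmod L$. Iterate the last inequality along this residue class, and use the supermartingale property at the two ends. We get
\[
E\big[\phi(W_n)e^{\Sigma_l}\big]\le e^{n/(Ls^2)}.
\]
If $\Sigma>\eps n$, then $\Sigma_l>\eps n/L-1$ for some $l$. Therefore
\[
E\big[\phi(W_n);\,\Sigma>\eps n\big]\le eL\,e^{-2n/s^2}.
\]
Together with \eqref{e:small}, this proves the claim for reflective $W$.

For general $W$, condition on the first minus step. It occurs at time $i$ with probability $2^{-i}$, and $2^{-n}+\sum_{i\le n}2^{-i}\lambda^{n-i}\le C\lambda^n$.
\end{pf}

\subsubsection{Passing to a smaller group}
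For a binary source $V$ write $Z=Z(V)=Z_1(V)$. This parameter does not decrease when output information is discarded. It satisfies \cite{ari09,ari10,ku}
\begin{gather*}
Z(V^+)=Z^2,\qquad Z\sqrt{2-Z^2}\le Z(V^-)\le2Z,\\
Z^2\le H(V)\le\log(1+Z).
\end{gather*}
Let $\zeta(W)$ be the least of the numbers $Z(W/K)$ with $|G/K|=2$ and $1-Z(W|S)^2$ with $|S|=2$. In the rest of this subsection, implied constants may depend on the group and on the fixed parameters, but not on the source.

\begin{lemma}\label{l:zeta}{\sl For $0<\beta\le\frac12$ we have $E\zeta(W_n)^\beta=O(\lambda^n)$.}
\end{lemma}
\begin{pf}
Combine the binary relations with the comparisons made in the proof of Lemma~\ref{l:basic}. They show that one of $\zeta(W^\pm)$ is at most $\zeta(W)^2$ and the other is at most $2\zeta(W)$. With $\delta=10^{-1/\beta}$ it follows that
\[
E\zeta(W_{n+1})^\beta\le0.8\,E\zeta(W_n)^\beta+P(\zeta(W_n)>\delta).
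\]
The binary relations also give $Z(W/K)^2\le a_K$ and $1-Z(W|S)^2\le3b_S$. Since $a_K$ and $b_S$ are monotone in the subgroup, we get $\zeta\le3r\phi$. The last probability is therefore $O(\lambda^n)$ by Proposition~\ref{p:phi}. The claim follows because $\lambda\ge0.9$.
\end{pf}

We now prove by induction on $|G|$ that, for all $A,\eps>0$,
\begin{equation}\label{e:ind}
P\big(\Delta(W_m)>2^{-An}\big)=O(2^{\eps n}\lambda^m),\qquad 0\le m\le n .
\end{equation}
This is clear for the trivial group, and we may assume $n\ge1$. Let $T$ be the first time $i$ with $\zeta(W_i)\le2^{-(A+1)n-2}$. Markov's inequality and Lemma~\ref{l:zeta}, with $\beta$ small, give $P(T\ge i)=O(2^{\eps n/3}\lambda^i)$.

Suppose that $T=i\le m$. Then $a_K(W_i)\le2^{-(A+1)n-1}$ for some $K$ of index two, or the same bound holds for $b_S(W_i)$ with some $S$ of order two. Let $V=W_i|K$ or $V=W_i/S$, respectively. By Lemma~\ref{l:basic}(c),
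\[
\Delta(W_m)\le\Delta(V_{m-i})+2^{-An-1},
\]
where $V$ is transformed by the signs $B_{i+1},\dots,B_m$. Apply the induction hypothesis to $V$, with $A+1$ and $\eps/3$. It bounds the conditional probability of $\Delta(W_m)>2^{-An}$ by $O(2^{\eps n/3}\lambda^{m-i})$. Summing over $i\le m$ and adding $P(T>m)$ gives \eqref{e:ind}.

Take $m=n$ in \eqref{e:ind}. Since $\lambda^n=N^{-\gamma/\ln2}$ and $\eps$ is arbitrary, part (a) follows. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{t:main}(b)}
Write $G=\Z_{2^s}\times G'$. Extend a channel on the first factor by transmitting the second factor without noise. This operation commutes with the transforms. If $K\le G$ and $K_0=K\cap\Z_{2^s}$, the extended channel has $a_K=a_{K_0}$, and hence $b_K\ge b_{K_0}$ by \eqref{e:ab}. So the extension does not decrease $\Delta$.

It therefore suffices to take $G=\Z_q$, $q=2^s$, and a channel that satisfies \eqref{e:star}. Such channels are exhibited in Sect.~\ref{s:ex}. After applying an automorphism we may assume $g=1$. By enlarging $C_0$ we may assume that $s$ exceeds any given absolute constant.

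\subsubsection{Two parameters}
On the circle $\R/\omega\Z$ let $\|x\|$ denote the distance from $0$. A {\em rule} is a map $\Gamma:(\R/\omega\Z)^m\to\R/\omega\Z$ with
\[
\Gamma(e_1+x,\dots,e_m+x)=\Gamma(e_1,\dots,e_m)+x .
\]
The following versions of the mean and the median are constructed in the Appendix.

\begin{lemma}\label{l:rule}{\sl (a) There is a rule such that
\[
E\|\Gamma(e_1,e_2)\|^2\le v/2+32v^{3/2}/\omega
\]
for all independent real $e_1,e_2$ with $Ee_i=0$ and $Ee_i^2\le v$.

(b) For $m=2l-1$ there is a rule such that $\|\Gamma\|\le3x$ whenever $\|e_i\|\le x$ for at least $l$ indices $i$.}
\end{lemma}

Let $v(W)$ be the minimum of $E\|\hat x(Y)-X\|^2$ over all estimates $\hat x(Y)\in\R/q\Z$. For an optimal estimate write $\hat x(Y)=X+e$ with $|e|\le q/2$. Then $Ee=0$, since otherwise a constant shift would improve the estimate.

A {\em realization} of $W$ consists of three objects:
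\begin{itemize}
\item a finite-dimensional Hilbert space $\cH=\bigoplus_{x,y}\cH_{x,y}$;
\item a vector $\psi$ whose components satisfy $\|\psi_{x,y}\|^2=P(x,y)$;
\item a self-adjoint operator $\Theta$ with $e^{i\Theta}\cH_{x,y}=\cH_{x+1,y}$.
\end{itemize}
Let $\vartheta$ be a random variable whose law is the spectral distribution of $\Theta$ in the state $\psi$. Let $j(W)$ be the infimum of $E\vartheta^2$ over all realizations. Subtracting a scalar from $\Theta$, we may assume $E\vartheta=0$ when convenient.

In the {\em standard} realization, $\cH_{x,y}=\mathbb C$, $\psi=\sqrt P$, the operator $e^{i\Theta}$ is the shift, and $|\vartheta|\le\pi$. There $E\cos m\vartheta=Z_m(W)$ for all integers $m$.

\begin{lemma}\label{l:vj}{\sl (a) Let $\Gamma$ be a rule in $m\le2^L$ variables. If $\omega=q$, the input of $W^{+[L]}$ has an estimate with error $\Gamma(e_1,\dots,e_m)$, where the $e_l$ are independent copies of $e$. If $\omega=2\pi$, then
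\[
j(W^{-[L]})\le E\|\Gamma(\pm\vartheta_1,\dots,\pm\vartheta_m)\|^2
\]
for certain signs, where the $\vartheta_l$ are independent copies of the variable $\vartheta$ of any realization of $W$.

(b) With $v=v(W)$ and $j=j(W)$, we have $Z_1(W)\ge1-j/2$, $v(W^+)\le v$, and
\begin{align*}
v(W^-)&\le2v,& v(W^+)&\le\tfrac v2\big(1+64\sqrt v/q\big),\\
j(W^+)&\le2j,& j(W^-)&\le\tfrac j2\big(1+12\sqrt j\big).
\end{align*}}
\end{lemma}
\begin{pf}
(a) The output of $W^{+[L]}$ contains all the $Y_l$ and determines all the differences $X_l-X_{l'}$. It thus provides $2^L$ estimates of the input with independent errors, and we apply $\Gamma$ to $m$ of them.

The input of $W^{-[L]}$ is $\sum_l\epsilon_lX_l$ for certain signs $\epsilon_l$. Take the tensor power of a realization, and group its summands by the value of $\sum\epsilon_lx_l$ and by the outputs. The operators $\epsilon_l\Theta_l$ commute, and each $e^{i\epsilon_l\Theta_l}$ increases the input by one. Because $\Gamma$ is a rule, $e^{i\Gamma(\epsilon_1\Theta_1,\dots,\epsilon_m\Theta_m)}$ is the product of $e^{i\epsilon_1\Theta_1}$ and a function of the unitaries $e^{i(\epsilon_l\Theta_l-\epsilon_1\Theta_1)}$. These unitaries preserve every summand. We therefore obtain a realization of $W^{-[L]}$ by taking the values of $\Gamma$ in $(-\pi,\pi]$.

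(b) By Cauchy--Schwarz,
\[
1-\tfrac12E\vartheta^2\le E\cos\vartheta=\mathrm{Re}\langle e^{i\Theta}\psi,\psi\rangle\le Z_1(W).
\]
For $v(W^+)\le v$ ignore the first copy. For $v(W^-)$ use the error $e_1-e_2$, and for $j(W^+)$ use the operator $\Theta_1+\Theta_2$. The two remaining bounds follow from (a) and Lemma~\ref{l:rule}(a).
\end{pf}

\subsubsection{Removing the accumulated errors}
Given $Y$, let $X'$ be an independent copy of $X$, and put $h=\|X-X'\|$. For $J\ge1$ define
\[
p=P(h=1),\qquad \nu_J=E[h^2;\,h\le J].
\]
Then $p\le\nu_J\le J^2$. Using $X'$ as a randomized estimate shows that $v(W)\le Eh^2$. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:smooth}{\sl Let $p>0$, $M=2^L\ge2$ and $W'=W^{-[L+3]}$. Then
\[
v(W')\le8M\,Eh^2,\qquad j(W')\le C\Big(\frac1{M\nu_J}+\frac{J^4}{(Mp)^2}\Big).
\]}
\end{lemma}

We deduce that the product $vj$ can be brought back below an absolute constant, however large its previous bound was.

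\begin{lemma}\label{l:reset}{\sl There is an absolute constant $C_1\ge1$ with the following property. For all $A,x_0\ge1$ there are a word $u$ beginning with $+$ and a number $x_1$, both independent of $q$, such that $v(W)\le A$ and $j(W)\le1$ imply
\[
v(W^u)\le x,\quad j(W^u)\le C_1/x\quad\text{for some }x\in[x_0,x_1].
\]}
\end{lemma}
\begin{pf}
Let $V=W^{++}$, and let $h$, $p$, $\nu_J$ refer to $V$. We have $v(V)\le A$ and $Z_1(V)=Z_1(W)^4\ge1/16$. Put $t=32\sqrt A$. Split the sum defining $Z_1(V)$ according to whether $\|x-\hat x(y)\|\le t$. Applying Cauchy--Schwarz to each part gives
\[
1/16\le\sqrt{(2t+1)p}+\sqrt A/t .
\]
Hence $p\ge p_0$ for some $p_0=p_0(A)>0$.

Use Lemma~\ref{l:vj}(a) with the rule of Lemma~\ref{l:rule}(b) in three variables. It gives an estimate for $V$ whose error exceeds $3z$ with probability at most $3A^2/z^4$. Thus $P(h>6z)\le6A^2/z^4$ for all $z>0$, and $E[h^2;h>J]\le CA^2/J^2$. Choose $J=J(A)$ so that this is at most $p_0$. Then $Eh^2\le2\nu_J$.

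Finally, choose $M=2^L\ge\max(2,J^6/p_0^2,x_0/p_0)$, and let $u$ consist of two plus signs followed by $L+3$ minus signs. Since $J^4/(Mp)^2\le1/(M\nu_J)$, Lemma~\ref{l:smooth} gives the claim with $x=16M\nu_J$ and $x_1=16MJ^2$.
\end{pf}

\begin{lemma}\label{l:entry}{\sl There is an absolute constant $C_2$ such that, if $W$ satisfies \eqref{e:star} with $g=1$, then $v(W^w)\le C_2$ and $j(W^w)\le1$ for some word $w$.}
\end{lemma}
\begin{pf}
Let $V=W^{+[L]}$, and let $P$, $h$, $p$ refer to $V$. Put
\[
\beta_g=\sum_{x,y}\min\big(P(x,y),P(x+g,y)\big).
\]
Shifting the input of $V$ by $g$, with the output fixed, shifts the inputs of all $2^L$ copies of $W$ by $g$. Chernoff's theorem on testing between two product distributions \cite{che} therefore gives $-2^{-L}\log\beta_g\to D_g(W)$ as $L\to\infty$.

Clearly $P(X'=X+g)\le\beta_g$. Let $x^*(y)$ be the most likely input given $y$. Its conditional probability is at least $1/q$, so
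\[
\beta_1\le2P(X\ne x^*(Y))\le2q\,P(h\ne0).
\]
By \eqref{e:star}, for large $L$ we have $p>0$ and $E[h^2;h\ge2]\le p$. Apply Lemma~\ref{l:smooth} to $V$ with $J=1$. Choose $M$ so that $M_1\le Mp\le2M_1$, where $M_1$ is a large absolute constant. The result has $j\le1$ and $v\le32M_1$.
\end{pf}

\subsubsection{Counting the unpolarized channels}
Let $\ell\ge3$, $\alpha=\pi/(\ell+1)$ and $\langle i\rangle=\min(i,\ell-i)$. Read a word as a walk $i_0=1,i_1,i_2,\dots$ that moves up by one at each minus sign and down by one at each plus sign. Call the word a {\em loop} if the walk stays in $\{1,\dots,\ell-1\}$ and ends at $1$. The last auxiliary statement is also proved in the Appendix.

\begin{lemma}\label{l:walk}{\sl There are absolute constants $C_3,c_3>0$ such that for every $\ell\ge3$ some finite set $\cP$ of loops satisfies
\[
\sum_{w\in\cP}(|w|+1)(2\cos\alpha)^{-|w|}\ge c_3\ell^3
\]
and $\mathcal E(w):=\sum_{t=0}^{|w|}2^{-\langle i_t\rangle/2}\le C_3$ for all $w\in\cP$.}
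\end{lemma}

Put $C_4=4C_1$. Fix an integer $\kappa\ge1$ such that $\delta:=64\sqrt{C_4}\,2^{-\kappa/2}$ satisfies $\delta C_3\le\ln2$. Let $\ell=2s-2\kappa$, and define
\[
\cG=\{W:\ v(W)\le C_42^\kappa,\ j(W)\le2^{-\kappa}\}.
\]
Put $A=\max(C_2,C_42^{\kappa+1})$. We record three properties of $\cG$.

(i) {\em Every $W\in\cG$ has $\Delta(W)\ge1/4$.} If $K\ne G$, then $K\le2G$, and
\[
a_K\ge a_{2G}\ge Z(W/2G)^2\ge Z_1(W)^2\ge1/4 .
\]
Here $Z(W/2G)\ge Z_1(W)$ by Cauchy--Schwarz. The bound on $v(W)$ also bounds $H(W)$ by an absolute constant. So $b_G=s-H(W)\ge1$ for large $s$.

(ii) {\em If $v(W)\le A$ and $j(W)\le1$, then $W^{u'}\in\cG$ for some word $u'$ that begins with $+$ and has length at most an absolute constant $L_1$.} Apply Lemma~\ref{l:reset} with $x_0=C_12^\kappa$. Follow it by $m$ plus steps, where $m$ is the largest integer with $2^m\le x/x_0$. By Lemma~\ref{l:vj}(b), the result has $j\le2^mC_1/x\le2^{-\kappa}$. For large $q$ it also has
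\[
v\le2^{-m}x\,(1+64\sqrt{x_1}/q)^m\le4x_0=C_42^\kappa .
\]

(iii) {\em If $W\in\cG$ and $w\in\cP$, then $v(W^w)\le A$ and $j(W^w)\le1$.} Let $\Pi_t=\prod_{t'<t}(1+\delta2^{-\langle i_{t'}\rangle/2})$, which is at most $e^{\delta C_3}\le2$. We claim that after $t$ steps
\[
v\le\Pi_tC_42^{\kappa+i_t-1},\qquad j\le\Pi_t2^{1-\kappa-i_t}.
\]
Indeed, these bounds imply $64\sqrt v/q\le\delta2^{-(\ell-i_t)/2}$ and $12\sqrt j\le\delta2^{-i_t/2}$. By Lemma~\ref{l:vj}(b) they therefore pass from $t$ to $t+1$. At the end of the loop $i_t=1$, which gives (iii).

Let $f_n=\inf_{W\in\cG}E\Delta(W_n)$. This sequence is nonincreasing by Lemma~\ref{l:basic}(b). Repeated use of (ii), followed by (i), gives $f_n\ge2^{-n-L_1-2}>0$.

Take $W\in\cG$. By (iii) and (ii), every $w\in\cP$ extends to a word $wu'$ with $W^{wu'}\in\cG$. None of these extended words is a prefix of another, because the first letter of $u'$ marks the first visit of the walk to $0$. Hence, for $n\ge L_1+\max_{w\in\cP}|w|$,
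\begin{equation}\label{e:rec}
f_n\ge\sum_{w\in\cP}2^{-|w|-L_1}f_{n-|w|-1}.
\end{equation}
Put $\eps=2^{L_1}/(c_3\ell^3)$ and $\lambda_0=e^{-\eps}\cos\alpha$. Since $e^x\ge x$, Lemma~\ref{l:walk} gives
\[
\sum_{w\in\cP}2^{-|w|}\lambda_0^{-|w|-1}\ge\eps\sum_{w\in\cP}\frac{|w|+1}{(2\cos\alpha)^{|w|}}\ge2^{L_1}.
\]
Induction using \eqref{e:rec} now yields $f_n\ge c(s)\lambda_0^n$ for all $n$. Moreover,
\[
-\ln\lambda_0=\frac{\pi^2}{2\ell^2}+O(\ell^{-3})=\frac{\pi^2}{8s^2}\big(1+O(1/s)\big).
\]
So $\lambda_0^n\ge N^{-1/\mu_-}$ if $C_0$ is large enough.

Finally, let $W$ satisfy \eqref{e:star}. By Lemma~\ref{l:entry} and (ii), $W^w\in\cG$ for some word $w$. Then
\[
E\Delta(W_n)\ge E\Delta(W_{n+|w|})\ge2^{-|w|}f_n .
\]
This completes the proof of Theorem~\ref{t:main}. \hfill$\blacksquare$

\section{Typewriter, PSK and Ordered Channels}\label{s:ex}
Let $G=\Z_q$ with $q\ge4$. For a reflective channel, the sum that defines $D_g$ is convex in $t$ and symmetric about $t=\frac12$. Hence $D_g=-\log Z_g$, and \eqref{e:star} says that the largest Bhattacharyya parameter occurs only at one pair $\pm g$ of odd shifts.

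The noisy typewriter is the channel $Y=X+\xi$, where $\xi$ is a fair bit. It is reflective, with $Z_{\pm1}=\frac12$ and $Z_g=0$ for all other $g\ne0$. Its scaling exponent is therefore $c_*r^2+O(r)$, although the even inputs achieve its capacity at length one.

For $q$-PSK on the complex Gaussian channel we have $Z_g=\exp(-\mathrm{SNR}\sin^2(\pi g/q))$. A quantizer that is invariant under conjugation yields a reflective DMC, and its parameters approach these values as the quantizer is refined. So at every positive SNR, all sufficiently fine quantizations of this kind satisfy \eqref{e:star} and have scaling exponent $c_*r^2+O(r)$.

Some condition like \eqref{e:star} is necessary. The ordered erasure channel of \cite{pb} reveals a coset of the subgroup of order $2^\Lambda$, where $\Lambda$ is random. The minus and plus steps replace $\Lambda$ by the maximum and the minimum of two independent copies. Each $z_l=P(\Lambda\ge l)$ thus evolves as the erasure probability of a binary erasure channel, and $\Delta=\sum_{l=1}^r\min(z_l,1-z_l)$. The scaling exponent of this channel is bounded independently of $r$.

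\section{Conclusion}
The speed of multilevel polarization on $2^r$ symbols is governed by the largest order of an element of the input group. The worst-case scaling exponent is about $0.56\,r^2$ for addition modulo $2^r$, and it is bounded for bitwise addition.

Two questions remain open here. Our bounds differ by $O(s)$, and we do not know whether $\mu(G)$ has a negative term linear in $s$. Also, the upper bound relies on reduction modulo $2$, so it does not cover groups whose order has an odd prime factor.

\section*{Appendix}
{\em Proof of Lemma \ref{l:rule}:} (a) Let $\Gamma=e_2+\frac12[e_1-e_2]$, where $[\cdot]$ denotes the representative in $(-\omega/2,\omega/2]$. If $|e_1-e_2|<\omega/2$, then $\Gamma=(e_1+e_2)/2$.

Otherwise $\max_i|e_i|\ge\omega/4$. Put $z=\min_i|e_i|$. Then $\|\Gamma\|\le\omega/4+z$ and $|e_1+e_2|/2\ge\omega/4-z$. For $z\le\omega/4$ this gives
\[
\|\Gamma\|^2\le(e_1+e_2)^2/4+\omega z .
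\]
For $z>\omega/4$ the same bound holds because $\|\Gamma\|\le\omega/2$. By independence and Chebyshev's inequality,
\[
E\big[z;\max_i|e_i|\ge\omega/4\big]\le2\sqrt v\cdot16v/\omega^2,
\]
and (a) follows.

(b) For each $i$ consider the $l$th smallest of the distances $\|e_i-e_{i'}\|$, $1\le i'\le m$. Let $\Gamma$ be the point $e_i$ for which this distance is least, with ties broken by the index. Suppose that $l$ of the points lie within $x$ of $0$. Then $\Gamma$ is within $2x$ of at least $l$ points, and one of those lies within $x$ of $0$. \hfill$\blacksquare$

\smallskip
{\em Proof of Lemma \ref{l:smooth}:} The bound on $v$ follows from Lemma~\ref{l:vj}(b). For a source $V$ put
\[
\tau=\tau(V)=\sum_{x,y}|P(x+1,y)-P(x,y)|.
\]
We first show that
\begin{equation}\label{e:tau}
j(V^{-[3]})\le C\tau(V)^2 .
\end{equation}
In the standard realization, $1-E\cos l\vartheta=1-Z_l(V)\le l\tau/2$. Let $0<x\le\pi$ and $m=\lceil2\pi/x\rceil\le3\pi/x$. If $|\vartheta|\ge x$, then
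\[
\frac1m\sum_{l=1}^m\cos l\vartheta\le\frac\pi{m|\vartheta|}\le\frac12 .
\]
Hence $P(|\vartheta|\ge x)\le m\tau\le3\pi\tau/x$. The rule of Lemma~\ref{l:rule}(b) in five variables then satisfies $P(\|\Gamma\|>3x)\le10(3\pi\tau/x)^3$. Integrating this tail and applying Lemma~\ref{l:vj}(a) gives \eqref{e:tau}.

It remains to prove that
\begin{equation}\label{e:tv}
\tau(W^{-[L]})\le C\Big(\frac1{\sqrt{M\nu_J}}+\frac{J^2}{Mp}\Big).
\end{equation}
Reveal the unordered pairs $\{X_l,X_l'\}$ for $l\le M$. This cannot decrease $\tau$. Given these pairs and the outputs, the input of $W^{-[L]}$ equals a known constant plus $\sum_lh_l\xi_l$ modulo $q$, where the $\xi_l$ are independent fair bits.

Write $p_T$ for the distribution of an integer random variable $T$, and $\nabla$ for the difference operator. The norm $\|\nabla p_T\|_1$ does not increase when we add an independent summand or reduce modulo $q$. It is therefore enough to bound $\|\nabla p_{T+T'}\|_1$, where
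\begin{itemize}
\item $T$ is the sum of the terms with $l\le M/2$ and $h_l=1$;
\item $T'$ is the sum of the terms with $l>M/2$ and $h_l\le J$.
\end{itemize}
Let $n_1$ be the number of terms in $T$, and let $\sigma^2$ be the conditional variance of $T'$. By Chebyshev's inequality, $n_1\ge Mp/4$ and $\sigma^2\ge M\nu_J/16$, except with probability at most $CJ^2/(Mp)$. On the exceptional event we bound the norm by $2$.

Outside that event we use the $L^1$ Berry--Esseen theorem \cite{gol}. It states that a sum of independent centered variables with total variance $\sigma^2$ is within Wasserstein distance $\sigma^{-2}\sum(\text{third absolute moments})$ of the centered Gaussian of the same variance. So $T'$ can be coupled with the integer part $T''$ of a Gaussian of variance $\sigma^2$ in such a way that $E|T'-T''|\le CJ$.

The law of $T''$ is unimodal, so $\|\nabla p_{T''}\|_1\le C/\sigma$. Splitting the binomial variable $T$ into two halves and using unimodality again gives $\|\nabla^2p_T\|_1\le C/n_1$. Consequently,
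\begin{align*}
\|\nabla p_{T+T'}\|_1&\le\|\nabla p_{T''}\|_1+\|\nabla^2p_T\|_1\,E|T'-T''|\\
&\le C/\sigma+CJ/n_1 .
\end{align*}
This proves \eqref{e:tv}, and the lemma follows from \eqref{e:tau}. \hfill$\blacksquare$

\smallskip
{\em Proof of Lemma \ref{l:walk}:} Give a walk of length $t$ the weight $(2\cos\alpha)^{-t}$. Let $Q(i,i')$ be the total weight of the walks from $i$ to $i'$ that stay in $\{1,\dots,\ell-1\}$. The adjacency matrix of this path has spectral radius $2\cos(\pi/\ell)<2\cos\alpha$, so $Q$ is finite and symmetric. It is the unique solution of
\[
Q(i,i')=\mathbf 1_{i=i'}+\frac{Q(i-1,i')+Q(i+1,i')}{2\cos\alpha}
\]
that vanishes at $i=0$ and $i=\ell$. Since $\sin\ell\alpha=\sin\alpha$, this solution is
\[
Q(i,i')=2\cos\alpha\,\frac{\sin(i\alpha)\sin((\ell-i')\alpha)}{\sin^2\alpha},\qquad i\le i' .
\]
Thus $c\langle i\rangle\langle i'\rangle\le Q(i,i')\le C\langle i\rangle\langle i'\rangle$ for all $i,i'$.

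Put $\pi(w)=(|w|+1)(2\cos\alpha)^{-|w|}$. Counting loops with one marked time, and then with two, gives
\begin{align*}
\sum_w\pi(w)&=\sum_iQ(1,i)Q(i,1)\ge c\,\ell^3,\\
\sum_w\pi(w)\mathcal E(w)&\le2\sum_{i,i'}2^{-\langle i\rangle/2}Q(1,i)Q(i,i')Q(i',1)\\
&\le C\ell^3 .
\end{align*}
By Markov's inequality, for a large absolute constant $C_3$ the loops with $\mathcal E(w)\le C_3$ carry at least half of the first sum. Let $\cP$ be a finite subset of them that carries a quarter of it. \hfill$\blacksquare$

\end{document}
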